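\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eproof}{{\mbox{\ }~\hfill
\mbox{\large $\Box$} \par \vskip 10pt}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\pf}{\noindent{\bf Proof}}
\newcommand{\Id}{{\rm Id}}
\renewcommand{\div}{{\rm div}}

\title{A short proof of the optimal three-ball inequality for the Lam\'e system with Lipschitz coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the optimal three-ball inequality, and
of the resulting bound on the vanishing order, for the Lam\'e system
in dimension $n\ge2$. These results are due to Lin, Nakamura and Wang.
We write the system in terms of the Dirac operator and apply one
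first order Carleman estimate twice. That estimate follows from a
single integration by parts. The exponent in the three-ball inequality
is explicit, and only the shear modulus has to be Lipschitz.
\end{abstract}

\section{Introduction}\label{sec1}

Let $\Omega\subset\R^n$, $n\ge2$, be a domain with $0\in\Omega$. We
consider Lam\'e coefficients $\mu\in C^{0,1}(\Omega)$ and
$\lambda\in L^\infty(\Omega)$ such that
\begin{equation}\label{coef}
\begin{cases}
\mu\ge\delta_0,\qquad \lambda+2\mu\ge\delta_0\qquad\text{a.e. in }\Omega,\\
\|\mu\|_{C^{0,1}(\Omega)}+\|\lambda\|_{L^\infty(\Omega)}\le M_0
\end{cases}
\end{equation}
for some $\delta_0,M_0>0$. This includes the case where both
coefficients are Lipschitz. We study weak solutions
$u=(u_1,\dots,u_n)^t$, with values in $\R^n$, of
\begin{equation}\label{lame}
\div\big(\mu(\nabla u+(\nabla u)^t)\big)+\nabla(\lambda\,\div u)=0,
\end{equation}
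where $\nabla u$ is the Jacobian matrix of $u$.

The strong unique continuation property (SUCP) for \eqref{lame} was
obtained by Alessandrini and Morassi \cite{almo} for $C^{1,1}$
coefficients. In the plane, Lin and Wang \cite{lw} reached Lipschitz
coefficients, and Escauriaza \cite{es} removed the regularity
assumption on $\lambda$. Lin, Nakamura and Wang \cite{lnw} settled the
Lipschitz case in every dimension by proving an optimal three-ball
inequality. Yu \cite{yu2} gave another proof of the SUCP for $n=3$.
The results of \cite{lnw} were extended to bounded $\lambda$ by Lin,
Nakamura, Uhlmann and Wang \cite{lnuw}, and strengthened to doubling
inequalities by Koch, Lin and Wang \cite{klw}.

The proofs in \cite{lnw}, \cite{lnuw} and \cite{klw} take the
divergence of \eqref{lame}. This produces a second order system with a
source term in $H^{-1}$, which calls for a Carleman estimate for the
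Laplacian with a divergence on the right hand side. In \cite{lnw} that
estimate comes from a pseudodifferential factorization of $\Delta$,
spherical harmonics and the Fourier transform in $\log|x|$. In
\cite{klw} it comes from an auxiliary elliptic problem, spherical
harmonics and a weight adapted to the spectrum of the sphere. All three
proofs also need interior estimates beyond $H^1$.

The proof given here uses none of these tools, because it does not
differentiate the equation. Let $D$ be the Dirac operator. We identify
$u$ with a matrix $U$ and set $F=\mu DU+(\lambda+\mu)(\div u)\Id$. Then
\eqref{lame} implies
\begin{equation}\label{outline}
|DU|\le C|F|,\qquad |DF|\le C|\nabla u|.
\end{equation}
With the weight $|x|^{-\beta}e^{b|x|}$, the Carleman estimate for $D$
gains the factor $(b/|x|)^{1/2}$. Applied to both inequalities in
\eqref{outline}, it gains $b/|x|$. Returning from $\nabla u$ to $u$ by
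Caccioppoli's inequality costs $\beta/|x|$. The gain exceeds the cost
as soon as $b$ is a large fixed multiple of $\beta$.

Several ingredients come from earlier work. Reductions of
\eqref{lame} to first order systems were used for $n=2$ in \cite{lw}
and \cite{es}. The closest precedent is due to Eller \cite{el}, who for
$n=3$ factored the Lam\'e operator into two div--curl operators and
combined their Carleman estimates. From Eller's estimate, Yu \cite{yu1}
derived a three-ball inequality which is not of the optimal form. One
may regard \eqref{outline} as a version of Eller's factorization in all
dimensions. Carleman estimates for $D$ with radial weights are
classical, see Jerison \cite{je} and De Carli and \=Okaji \cite{do},
and Lemma~\ref{lem:carl} is an instance of the standard commutator
argument. A similar weight appears in \cite{klw}, and the final
cut-off and choice of parameter follow the usual scheme, as in
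\cite{lnw}. What we add is the combination described above.

To state the results, write $B_r=\{|x|<r\}$ and fix $R_0\in(0,1]$ with
$B_{R_0}\subset\Omega$.

\begin{theorem}\label{thm1}
There are constants $\tilde R\in(0,1)$ and $C\ge1$, determined by
$n,M_0,\delta_0$, with the following property. Let
$0<R_1<R_2<R_3\le R_0$ and $R_2/R_3<\tilde R$. Then every solution
$u\in H^1_{loc}(B_{R_0})$ of \eqref{lame} satisfies
\begin{equation}\label{three}
\int_{B_{R_2}}|u|^2dx\le C\Big(\frac{R_3}{R_2}\Big)^6
\Big(\int_{B_{R_1}}|u|^2dx\Big)^{\tau}
\Big(\int_{B_{R_3}}|u|^2dx\Big)^{1-\tau},
\end{equation}
where
\begin{equation}\label{tau}
\tau=\frac{\log(\tilde RR_3/R_2)}{\log(R_3/R_1)}\in(0,1).
\end{equation}
\end{theorem}

\begin{remark}
The constant in \eqref{three} does not involve $R_1$, and for fixed
$R_2,R_3$ the product $\tau\log(1/R_1)$ has a positive limit as
$R_1\to0$. Thus \eqref{three} is optimal in the sense of {\rm\cite{lnw}}.
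\end{remark}

\begin{theorem}\label{thm2}
Let $u\in H^1(\Omega)$ solve \eqref{lame} in $\Omega$, with
$u\not\equiv0$. Fix $R_3\le R_0$ and $0<R_2<\tilde RR_3$. Then
$u\not\equiv0$ in $B_{R_2}$, and
\begin{equation}\label{order}
\int_{B_R}|u|^2dx\ge KR^m\qquad\text{for } 0<R<R_2,
\end{equation}
where
$$
K=\int_{B_{R_3}}|u|^2dx,\qquad
m=\tilde C\log\frac{\int_{B_{R_3}}|u|^2dx}{\int_{B_{R_2}}|u|^2dx},
$$
and $\tilde C>0$ depends only on $n,M_0,\delta_0$ and $R_2/R_3$. In
particular, \eqref{lame} has the SUCP.
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{lnw}, together
with the values of $K$ and $m$ given there. Their proofs rely on no
result from the papers cited above.

\section{Carleman estimate}\label{sec2}

We begin with the Dirac operator. Fix real symmetric $N\times N$
matrices $E_1,\dots,E_n$ with
\begin{equation}\label{cliff}
E_jE_k+E_kE_j=2\delta_{jk}\Id.
\end{equation}
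For instance, one can take $N=2^n$ and
$$
E_j=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(j-1)}\otimes
\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes
\begin{pmatrix}1&0\\0&1\end{pmatrix}^{\otimes(n-j)}.
$$
On real $N\times N$ matrices we use the inner product
$\langle A,B\rangle=N^{-1}{\rm tr}(A^tB)$ and its norm $|A|$. For
$\xi\in\R^n$ put $\xi\cdot E=\sum_j\xi_jE_j$. This matrix is symmetric
and its square is $|\xi|^2\Id$. Hence
$$
|\Id|=1,\qquad |\xi\cdot E|=|\xi|,\qquad |(\xi\cdot E)A|=|\xi||A|,
\qquad \langle E_jE_k,\Id\rangle=\delta_{jk}.
$$
The Dirac operator $D=\sum_jE_j\partial_j$ acts on matrix valued
functions. It is formally antisymmetric, $D^2=\Delta$, and
$D(\eta f)=\eta Df+(\nabla\eta\cdot E)f$ for scalar $\eta$. Writing
$\|\cdot\|$ for the norm of $L^2(\R^n)$, we therefore have
\begin{equation}\label{grad}
\|Df\|=\|\nabla f\|\qquad\text{for } f\in H^1(\R^n).
\end{equation}

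\begin{lemma}\label{lem:carl}
Let $a\in\R$, $b>0$ and $W=|x|^ae^{b|x|}$. If $f\in L^2$ has compact
support in $\R^n\setminus\{0\}$ and $Df\in L^2$, then
\begin{equation}\label{carl}
b^{1/2}\big\||x|^{-1/2}Wf\big\|\le\|WDf\|.
\end{equation}
\end{lemma}

\pf. Since $D$ commutes with mollification, we may assume that $f$ is
smooth. Write $x=e^t\omega$ with $\omega\in S^{n-1}$, so that
$dx=e^{nt}dt\,d\omega$. By \eqref{cliff},
$$
(x\cdot E)D=\partial_t+\Gamma,\qquad
\Gamma=\sum_{j<k}E_jE_k\,(x_j\partial_k-x_k\partial_j).
$$
The rotation fields $x_j\partial_k-x_k\partial_j$ act on $\omega$ alone
and are antisymmetric in $L^2(S^{n-1})$. The constant matrices
$E_jE_k$, $j<k$, are antisymmetric too. So $\Gamma$ is symmetric in
$L^2(S^{n-1})$ and independent of $t$.

Set $\varphi(t)=(a+\frac n2-1)t+be^t$ and $v=e^{\varphi}f$. Since
$|Df|=e^{-t}|(\partial_t+\Gamma)f|$, one integration by parts in $t$
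gives
\begin{align*}
\|WDf\|^2&=\iint|\partial_tv+(\Gamma-\varphi')v|^2\,dt\,d\omega\\
&\ge2\iint\langle\partial_tv,(\Gamma-\varphi')v\rangle\,dt\,d\omega
=\iint\varphi''|v|^2\,dt\,d\omega.
\end{align*}
As $\varphi''=be^t$, the last integral equals
$b\,\||x|^{-1/2}Wf\|^2$.\eproof

\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{sec3}

The change of variables $x=R_3y$ preserves \eqref{lame} and
\eqref{three}. It also preserves the bounds \eqref{coef}, because
$R_3\le1$. We may thus take $R_3=1$ and let $u\in H^1_{loc}(B_1)$ be a
solution. Below, $X\lesssim Y$ stands for $X\le CY$ with $C$ determined
by $n,M_0,\delta_0$. Define
$$
p=\div u,\qquad U=u\cdot E,\qquad F=\mu DU+(\lambda+\mu)p\,\Id.
$$
Note that $|U|=|u|$ and $|\nabla U|=|\nabla u|$.

\begin{lemma}\label{lem:red}
We have $DF\in L^2_{loc}(B_1)$ and, almost everywhere,
\begin{equation}\label{red}
\langle F,DU\rangle\ge\delta_0|DU|^2,\qquad |DU|\lesssim|F|,\qquad
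|F|+|DF|\lesssim|\nabla u|.
\end{equation}
\end{lemma}

\pf. Since $\langle DU,\Id\rangle=p$, we have $p^2\le|DU|^2$, and so
$$
\langle F,DU\rangle=\mu(|DU|^2-p^2)+(\lambda+2\mu)p^2\ge\delta_0|DU|^2.
$$
This gives the first two inequalities, and $|F|\lesssim|\nabla u|$ is
clear. As $\mu$ is Lipschitz, the product rule is valid in
$H^{-1}_{loc}$. It turns \eqref{lame} into
$$
\mu\Delta u+\nabla((\lambda+\mu)p)=G,\qquad
G:=p\nabla\mu-(\nabla u+(\nabla u)^t)\nabla\mu.
$$
Using $D^2=\Delta$, we find $DF=(\nabla\mu\cdot E)DU+G\cdot E$. Hence
$|DF|\lesssim|\nabla u|$.\eproof

The only interior estimate we need is Caccioppoli's inequality.

\begin{lemma}\label{lem:cacc}
For every Lipschitz function $\eta\ge0$ with compact support in $B_1$,
\begin{equation}\label{cacc}
\|\eta\nabla u\|\lesssim\|(\eta+|\nabla\eta|)u\|.
\end{equation}
\end{lemma}

\pf. Call the two norms $X$ and $Y$. Pairing $DF$ with $\eta^2U$ and
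using \eqref{red}, we get
\begin{align*}
\delta_0\|\eta DU\|^2&\le\int\eta^2\langle F,DU\rangle\,dx\\
&=-\int\eta^2\langle DF,U\rangle\,dx
-2\int\eta\langle F,(\nabla\eta\cdot E)U\rangle\,dx\lesssim XY.
\end{align*}
By \eqref{grad},
$X\le\|D(\eta U)\|+Y\le\|\eta DU\|+2Y\lesssim(XY)^{1/2}+Y$. Therefore
$X\lesssim Y$.\eproof

\noindent{\bf Proof of Theorem \ref{thm1}}. Let $\rho\in(0,1/2]$ be a
constant to be fixed below. Put $\tilde R=\rho/(2e)$ and let
$0<R_1<R_2<\tilde R$. For $\beta\ge1$ we set
$$
b=\beta/\rho,\qquad w=|x|^{-\beta}e^{b|x|}.
$$
For $0<|x|\le\rho$ we have
\begin{equation}\label{weight}
|x|^{-\beta}\le w\le(e/|x|)^{\beta},\qquad
|\nabla w|=\Big(\frac{\beta}{|x|}-b\Big)w\le\frac{\beta}{|x|}\,w.
\end{equation}
Choose a smooth $\chi$ with $0\le\chi\le1$, supported in
$\{R_1/2\le|x|\le\rho\}$, equal to $1$ on $\{R_1\le|x|\le\rho/2\}$, and
such that $|x||\nabla\chi|+|x|^2|\nabla^2\chi|\lesssim1$. Its
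derivatives vanish outside
$$
\Sigma=\{R_1/2\le|x|\le R_1\}\cup\{\rho/2\le|x|\le\rho\}.
$$
We shall compare the finite quantities
$$
I=\big\||x|^{-1}w\chi u\big\|,\qquad
J=\big\||x|^{-2}wu\big\|_{L^2(\Sigma)}.
$$

Apply \eqref{carl} to $f=\chi U$ with $W=|x|^{-1/2}w$, use
$|DU|\lesssim|F|$, and then apply \eqref{carl} to $f=\chi F$ with
$W=w$. This gives
\begin{align}
bI&\le b^{1/2}\big\||x|^{-1/2}wD(\chi U)\big\|\notag\\
&\lesssim b^{1/2}\big\||x|^{-1/2}w\chi F\big\|+b^{1/2}J
\le\|wD(\chi F)\|+b^{1/2}J.\label{gain}
\end{align}
Next let $\eta=w(\chi+|\nabla\chi|)$, a Lipschitz function with compact
support in $B_1$. By \eqref{red}, $w|D(\chi F)|\lesssim\eta|\nabla u|$.
By \eqref{weight} and the bounds on $\chi$,
$$
\eta+|\nabla\eta|\lesssim\beta|x|^{-1}w\chi+\beta|x|^{-2}w\,{\bf 1}_\Sigma.
$$
Hence \eqref{cacc} yields
\begin{equation}\label{cost}
\|wD(\chi F)\|\lesssim\|\eta\nabla u\|\lesssim\beta(I+J).
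\end{equation}
We insert \eqref{cost} in \eqref{gain} and divide by $b$. Since
$\beta/b=\rho\le1$ and $b\ge1$, the result is $I\le C_0(\rho I+J)$,
where $C_0$ depends on $n,M_0,\delta_0$ but not on $\rho$, $\beta$ or
$R_1$. Fixing any $\rho\le\min\{1/2,1/(2C_0)\}$, we obtain
\begin{equation}\label{key}
I\le2C_0J\qquad\text{for all }\beta\ge1.
\end{equation}

It remains to choose $\beta$. Write $h(r)=\|u\|_{L^2(B_r)}$ and
$\gamma=\beta+2$. From \eqref{weight} we have
$$
h(R_2)\le h(R_1)+R_2^{\gamma-1}I,\qquad
J\le(2e/R_1)^{\gamma}h(R_1)+(2e/\rho)^{\gamma}h(\rho).
$$
Let $\theta=R_2/\tilde R=2eR_2/\rho$, so that $R_1<2eR_2<\theta<1$.
Then \eqref{key} implies
\begin{equation}\label{sum}
h(R_2)\lesssim R_2^{-3}\theta^{\gamma}
\big(R_1^{-\gamma}h(R_1)+h(\rho)\big)
\end{equation}
for all $\gamma\ge3$. For $0\le\gamma<3$ the estimate \eqref{sum} is
trivial, because $h(R_2)\le h(\rho)$ and $\theta^\gamma\ge R_2^3$.

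If $h(R_1)=0$, letting $\gamma\to\infty$ gives $h(R_2)=0$. Otherwise we
choose $\gamma\ge0$ with $R_1^{\gamma}=h(R_1)/h(\rho)$. By \eqref{tau},
$\theta=R_1^{\tau}$, so $\tau\in(0,1)$ and \eqref{sum} becomes
$$
h(R_2)\lesssim R_2^{-3}h(R_1)^{\tau}h(\rho)^{1-\tau}.
$$
Squaring and using $h(\rho)\le h(1)$, we arrive at \eqref{three}.\eproof

\noindent{\bf Proof of Theorem \ref{thm2}}. Let $Z$ be the open set of
points of $\Omega$ near which $u$ vanishes. Suppose that
$x\in\overline Z\cap\Omega$. Take $r\le1$ with
$x+B_{2r}\subset\Omega$, and $y\in Z$ with $|x-y|<\tilde Rr/2$.
Theorem~\ref{thm1}, centered at $y$ with radii $\varepsilon$,
$\tilde Rr/2$, $r$ and $\varepsilon$ small, shows that $x\in Z$. Since
$\Omega$ is connected and $u\not\equiv0$, the set $Z$ is empty. In
particular $u\not\equiv0$ in $B_{R_2}$.

Put $Q=K/\int_{B_{R_2}}|u|^2dx$ and $C_1=C(R_3/R_2)^6$. With $R_1=R$,
the inequality \eqref{three} reads
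\begin{equation}\label{m0}
\int_{B_R}|u|^2dx\ge K(C_1Q)^{-1/\tau}=K\Big(\frac R{R_3}\Big)^{m_0},
\qquad m_0=\frac{\log(C_1Q)}{\log(\tilde RR_3/R_2)}.
\end{equation}
As $R_3\le1$, this is \eqref{order} with the exponent $m_0$.

To obtain the stated form of $m$, it suffices to check that
$Q-1\gtrsim1$, for then $m_0\le\tilde C\log Q$. This is the usual
hole-filling argument. Rescale to $R_3=1$, and take $\eta\ge0$ equal to
$1$ on $B_{R_2}$ and to $0$ outside $B_{2R_2}$, with
$|\nabla\eta|\le1/R_2$. Poincar\'e's inequality and \eqref{cacc} give
$$
\|\eta u\|\lesssim R_2\|\nabla(\eta u)\|\lesssim
R_2\|\eta u\|+\|u\|_{L^2(B_1\setminus B_{R_2})}.
$$
Since $R_2<\rho$, the first term on the right is absorbed, provided
$\rho$ was fixed small enough in terms of $n,M_0,\delta_0$. Thus
$h(R_2)^2\lesssim h(1)^2-h(R_2)^2$, that is, $Q-1\gtrsim1$.\eproof

\begin{thebibliography}{50}

\bibitem{almo}
G. Alessandrini and A. Morassi, \emph{Strong unique continuation for
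the Lam\'e system of elasticity}, Comm. Partial Differential Equations,
\textbf{26} (2001), 1787--1810.

\bibitem{do}
L. De Carli and T. \=Okaji, \emph{Strong unique continuation property
for the Dirac equation}, Publ. Res. Inst. Math. Sci., \textbf{35}
(1999), 825--846.

\bibitem{el}
M. Eller, \emph{Carleman estimates for some elliptic systems},
J. Phys. Conf. Ser., \textbf{124} (2008), 012023.

\bibitem{es}
L. Escauriaza, \emph{Unique continuation for the system of elasticity
in the plane}, Proc. Amer. Math. Soc., \textbf{134} (2006), 2015--2018.

\bibitem{je}
D. Jerison, \emph{Carleman inequalities for the Dirac and Laplace
operators and unique continuation}, Adv. Math., \textbf{62} (1986),
118--134.

\bibitem{klw}
H. Koch, C.-L. Lin and J.-N. Wang, \emph{Doubling inequalities for the
Lam\'e system with rough coefficients}, Proc. Amer. Math. Soc.,
\textbf{144} (2016); arXiv:1512.05613.

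\bibitem{lnuw}
C.-L. Lin, G. Nakamura, G. Uhlmann and J.-N. Wang, \emph{Quantitative
strong unique continuation for the Lam\'e system with less regular
coefficients}, Methods Appl. Anal., \textbf{18} (2011);
arXiv:1005.3382.

\bibitem{lnw}
C.-L. Lin, G. Nakamura and J.-N. Wang, \emph{Optimal three-ball
inequalities and quantitative uniqueness for the Lam\'e system with
Lipschitz coefficients}, Duke Math. J., \textbf{155} (2010), 189--204;
arXiv:0901.4638.

\bibitem{lw}
C.-L. Lin and J.-N. Wang, \emph{Strong unique continuation for the
Lam\'e system with Lipschitz coefficients}, Math. Ann., \textbf{331}
(2005), 611--629.

\bibitem{yu1}
H. Yu, \emph{Three spheres inequalities and unique continuation for a
three-dimensional Lam\'e system of elasticity with $C^1$ coefficients},
arXiv:0811.1262.

\bibitem{yu2}
H. Yu, \emph{Strong unique continuation for the Lam\'e system with
Lipschitz coefficients in three dimensions}, ESAIM Control Optim. Calc.
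Var., \textbf{17} (2011), 761--770.

\end{thebibliography}
\end{document}
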